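\documentclass{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hloc}{\widehat H}
\newcommand{\HHloc}{\widehat{\mathbb H}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\incl}{\mathrm{incl}}
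\newcommand{\comp}{\mathrm{comp}}
\newcommand{\APL}{A_{PL}}
\newcommand{\upm}{[u^{\pm1}]}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\MTC}{MTC}

\title{Localized coproducts in brane topology\\ and topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $k\geq 2$ be even and $M$ a $k$-connected closed manifold.
  We construct a brane coproduct on the rational homology of $\map(S^k,M)$,
  made equivariant for a rotation of the sphere and then localized.
  No finiteness of the homotopy groups of $M$ is needed.
  With the brane product it forms a Frobenius algebra with unit and counit,
  and the coproduct followed by the product is multiplication by $\chi(M)$.
  The coproduct has a pole in the equivariant parameter,
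  whose order is $k/2$ times the module topological complexity of $M$.
  Its leading coefficient is a non-zero commutative coproduct
  on a canonical subquotient of the Sullivan--Voronov algebra.
\end{abstract}

\section{Introduction}

String topology began with the product of Chas and Sullivan \cite{CS}
on the homology of the free loop space $LM$ of a closed oriented manifold $M$.
There is also a coproduct, due to Cohen and Godin \cite{CG},
but Tamanoi \cite{Tam} showed that it is almost zero,
and that it is annihilated by the product.
F\'elix and Thomas \cite{FT} carried both operations over to Gorenstein spaces.

In higher dimensions, Sullivan and Voronov defined the \textit{brane product}
on the homology of the sphere space $S^kM=\map(S^k,M)$; see \cite[Part I, Chapter 5]{CHV}.
Looking for less degenerate operations,
Wakatsuki \cite{W1} constructed a \textit{brane coproduct}
for $k$-connected spaces with $\dim\pi_*(M)\otimes\Q<\infty$.
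For $k=2$ it is non-zero on odd spheres \cite[Theorem 1.6]{W1},
but it is zero for every pure space with an even generator \cite[Theorem 1.7]{W1},
such as $\HH P^n$.
He later found a non-zero composition of brane operations
for an Eilenberg--Mac Lane space \cite{W2}.
For Poincar\'e duality spaces he defined a non-symmetric coproduct \cite{W3},
whose dual depends on its first variable only through the restriction to constant maps.
Operations on sphere spaces with a different target were introduced by Hingston and Wahl \cite{HW}.

In this article we use the rotations of the sphere to obtain, for even $k$,
a brane coproduct which is defined and non-zero for \textit{every} $k$-connected closed manifold.
We then show that it computes an invariant from a different subject,
the module topological complexity.
All coefficients are rational.

We first recall where the difficulty lies.
The brane coproduct comes from the diagram
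\begin{equation}
  \label{eq:cop}
  \xymatrix{
    S^kM \ar_\res[d] & S^kM\times_M S^kM \ar_-\comp[l]\ar[d]\ar^-\incl[r] & S^kM\times S^kM\\
    S^{k-1}M & M, \ar_-c[l]
  }
\end{equation}
in which $\res$ restricts a map to the equator and $c$ is the inclusion of the constant maps.
One needs a shriek map for $c$, that is, an element of the group below.
Wakatsuki produces one under his finiteness assumption \cite[Corollary 3.2]{W1}.
Without it there is none.

\begin{proposition}
  \label{prop:noShriek}
  Let $k\geq2$, and let $M$ be a $k$-connected closed manifold with $\dim\pi_*(M)\otimes\Q=\infty$.
  Then
  \[
    \ext^*_{C^*(S^{k-1}M)}(C^*(M),C^*(S^{k-1}M))=0.
  \]
\end{proposition}

Let $\T$ be the circle group, and write $H^*(B\T)=\Q[u]$ with $|u|=2$.
For a $\T$-space $X$ with Borel construction $X_{h\T}$, put
\[
  H^*_\T(X)=H^*(X_{h\T}),\qquad \Hloc^*(X)=H^*_\T(X)[u^{-1}].
\]
For a mapping space $M^N=\map(N,M)$,
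the localized cohomology is governed by the fixed points of $N$, and not by those of $M^N$.
This follows quickly from Goodwillie's theorem \cite{Goo}, which is the case $N=\T$.

\begin{theorem}
  \label{thm:localization}
  Let $k\geq1$, let $N$ be a finite $\T$-CW complex whose underlying space has dimension at most $k$,
  and let $M$ be a $k$-connected space of finite type.
  Restriction to the fixed set $N^\T$ induces an isomorphism
  \[
    H^*(M^{N^\T})\upm\xrightarrow{\ \cong\ }\Hloc^*(M^N).
  \]
\end{theorem}

For the rest of the introduction, let $k=2l\geq2$,
and let $M$ be a $k$-connected closed oriented manifold of dimension $m$,
with orientation class $\omega\in H^m(M)$.
The circle acts on $S^k\subset\C^l\oplus\R$ by scalars on $\C^l$.
It fixes the two poles and acts freely on the equator.
After localization $S^{k-1}M$ therefore looks like a point,
and integration over $M$ serves as a shriek map for $c$.
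In this way \eqref{eq:cop} defines the \textit{localized brane coproduct} $\delta$ on
\[
  \HHloc_*(S^kM)=\Hom_{\Q\upm}(\Hloc^*(S^kM),\Q\upm).
\]
Here degrees are shifted by $m$, as they are in $\HH_*(S^kM)=H_{*+m}(S^kM)$.
The brane product has an equivariant lift, which gives a product $\mu$ on the same module.

\begin{theorem}
  \label{thm:Frobenius}
  With $\mu$ and $\delta$, the module $\HHloc_*(S^kM)$ is a Frobenius algebra over $\Q\upm$
  with unit and counit.
  It is isomorphic to the graded matrix algebra $\End(H_*(M))\upm$ with the supertrace as counit.
  Moreover,
  \[
    \mu\circ\delta=\chi(M)\cdot\id .
  \]
\end{theorem}

The localized algebra knows only the Betti numbers of $M$.
The finer information lies in the denominators.
Let $\cL\subset\Hloc^*(S^kM)$ be the image of $H^*_\T(S^kM)$, and let
\[
  \cD=\{\varphi\in\HHloc_*(S^kM)\mid \varphi(\cL)\subset\Q[u]\}
\]
be the dual lattice. It is closed under $\mu$.
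The \textit{order of the pole} of $\delta$ is the least integer $N$ such that
$u^N\delta(\cD)\subset\cD\otimes_{\Q[u]}\cD$.

Write $\MTC(M)$ for the rational module topological complexity of $M$ \cite{FGKV},
normalized to be zero for a point.
It lies between the rational zero-divisor cup length and Farber's topological complexity \cite{Far}.
Our main result is the following.

\begin{theorem}
  \label{thm:pole}
  The localized brane coproduct has a pole of order exactly $l\cdot\MTC(M)$.
  This number is also the largest $j$ such that $u^j$ divides $\ev^*(\omega\times\omega)$ in $H^*_\T(S^kM)$,
  where $\ev\colon (S^kM)_{h\T}\to M\times M$ is the evaluation at the poles.
\end{theorem}

Taking the leading coefficient brings us back to ordinary homology.

\begin{theorem}
  \label{thm:leading}
  Let $\cP(M)=\cD/u\cD$.
  \begin{enumerate}[label={\rm(\arabic*)}]
    \item $\cP(M)$ is a graded commutative algebra of dimension $(\dim H^*(M))^2$.
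      It is canonically a quotient of a subalgebra of $\HH_*(S^kM)$ with the brane product.
    \item The reduction $\bar\delta$ of $u^{l\cdot\MTC(M)}\delta$ modulo $u$
      is a non-zero coproduct on $\cP(M)$ of degree $-k\cdot\MTC(M)$.
      It is associative and commutative, and satisfies the Frobenius compatibility.
    \item If $\pi_*(M)\otimes\Q$ is finite dimensional and concentrated in odd degrees,
      then $\bar\delta$ is induced by Wakatsuki's brane coproduct,
      up to a non-zero scalar and signs depending only on degrees.
  \end{enumerate}
\end{theorem}

Thus $\bar\delta$ is a higher order version of the brane coproduct.
For $k=2$ it is non-zero for $\HH P^n$, where the coproduct of \cite{W1} vanishes,
and for $\#_g(S^3\times S^3)$ with $g\geq2$, where that coproduct does not exist.

The results have two limitations.
In general $\bar\delta$ is defined only on the subquotient $\cP(M)$.
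Also, $k$ must be even, since a circle cannot act without fixed points on an even dimensional equator.
In particular we say nothing about the question raised in \cite{W1}
of a non-zero composition of the \textit{loop} coproduct and product.

\begin{remark}
  Several ideas used here are known in other settings.
  That rotation deforms a commutative product of local operators into a non-commutative one
  is a familiar principle in field theory \cite{BBBDN},
  and Butson \cite{But} studies equivariant localization for factorization homology.
  Our model of $(S^kM)_{h\T}$ is a deformation to the normal cone of the diagonal.
  Bezrukavnikov and Finkelberg \cite{BF} found such a description
  for the equivariant cohomology of the affine Grassmannian, which corresponds to $k=2$ and the target $BG$.
  The description of $\MTC$ by powers of the diagonal ideal is due to
  Carrasquel-Vera \cite{Car} and Carrasquel-Vera, Kahl and Vandembroucq \cite{CKV},
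  following Jessup, Murillo and Parent \cite{JMP}.
\end{remark}

Section \ref{sec:localization} contains the proof of Theorem \ref{thm:localization}.
The operations are defined in Section \ref{sec:definition}, for general equivariant connected sums,
and Theorem \ref{thm:Frobenius} is proved in Section \ref{sec:Frobenius}.
In Section \ref{sec:model} we construct a Sullivan model which determines the lattices $\cL$ and $\cD$.
We use it in Section \ref{sec:pole} to prove Theorem \ref{thm:pole}
and the first two parts of Theorem \ref{thm:leading}.
The third part is proved in Section \ref{sec:examples}, together with some examples.
The proof of Proposition \ref{prop:noShriek} is independent of the rest
and is postponed to Section \ref{sec:noShriek}.

\tableofcontents

\section{Goodwillie's theorem and proof of Theorem \ref{thm:localization}}
\label{sec:localization}

We follow \cite{FHT} for Sullivan models, semifree resolutions and the functor $\APL$.
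Fix a cocycle in $\APL(B\T)$ representing $u$, and denote it and its pullbacks by $u$ as well.

\begin{lemma}[Goodwillie \cite{Goo}]
  \label{lem:Goodwillie}
  Let $Y$ be a simply connected space of finite type and $\Gamma\subset\T$ a finite subgroup.
  Then $\Hloc^*(\map(\T/\Gamma,Y))=\Q\upm$.
\end{lemma}
\begin{proof}
  We recall the short argument.
  Since $B\T\to B(\T/\Gamma)$ is a rational equivalence, we may assume that $\Gamma$ is trivial.
  Let $(\wedge V,d)$ be the minimal model of $Y$.
  By \cite{VB}, $(LY)_{h\T}$ has a model $(\Q[u]\otimes\wedge V\otimes\wedge sV,D)$
  with $Dv=dv+u\cdot sv$ for $v\in V$.
  Once $u$ is inverted, this algebra is freely generated over $\Q\upm$ by $V$ and $DV$.
  So its cohomology is $\Q\upm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:localization}]
  The complex $N$ is built from $N^\T$ by attaching finitely many cells $\T/\Gamma\times D^j$,
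  with $\Gamma$ finite and $j+1\leq k$.
  It suffices to show that $\Hloc^*(M^{N'})\to\Hloc^*(M^N)$ is an isomorphism
  when $N$ is obtained from $N'$ by attaching one such cell.
  We have a pullback square
  \[
    \xymatrix{
      (M^N)_{h\T} \ar[r]\ar[d] & X_1=\map(\T/\Gamma,M^{D^j})_{h\T} \ar[d]\\
      (M^{N'})_{h\T} \ar[r] & X_0=\map(\T/\Gamma,M^{S^{j-1}})_{h\T}
    }
  \]
  whose right vertical map is a fibration.
  All four spaces are connected and have cohomology of finite type.
  The space $M^{S^{j-1}}$ is $2$-connected because $j-1\leq k-2$; for $j=0$ it is a point.
  Hence $X_0$ is simply connected.

  Let $P$ be an $\APL(X_0)$-semifree resolution of $\APL((M^{N'})_{h\T})$.
  By the Eilenberg--Moore theorem \cite{Smi},
  the left vertical map induces in cohomology the same map as
  \begin{equation}
    \label{eq:EM}
    P\otimes_{\APL(X_0)}\APL(X_0)\longrightarrow P\otimes_{\APL(X_0)}\APL(X_1).
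  \end{equation}
  By Lemma \ref{lem:Goodwillie},
  $\APL(X_0)[u^{-1}]\to\APL(X_1)[u^{-1}]$ is a quasi-isomorphism.
  Since $P$ is semifree, \eqref{eq:EM} becomes a quasi-isomorphism when $u$ is inverted.
  Localization commutes with cohomology, so the theorem follows.
\end{proof}

\section{Definition of the localized brane product and coproduct}
\label{sec:definition}

From here through Section \ref{sec:examples},
$k=2l\geq2$ and $M$ is a $k$-connected closed oriented manifold of dimension $m$.
Put $H=H^*(M)$, and let $\int\colon H\to\Q$ be the evaluation on the fundamental class.
Let $U\in H^m(M\times M)$ be the diagonal class,
with its sign chosen so that its component in $H^m\otimes H^0$ is $\omega\times1$.
Then
\begin{equation}
  \label{eq:diagonal}
  (a\times1)U=(1\times a)U\quad(a\in H),\qquad \textstyle\int\Delta^*U=\chi(M).
\end{equation}

We use an equivariant form of the setting of \cite[Section 4]{W1}.
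Let $S$ be a closed smooth $k$-manifold, possibly disconnected, with a smooth $\T$-action.
Let $i,j\colon D^k\to S$ be disjoint smooth equivariant embeddings of the unit disk of $\C^l$.
Form $S_\#$ by deleting the two open disks of radius $1/2$
and identifying $i(z)$ with $j(z)$ for $|z|=1/2$.
Form $S_\vee$ from $S$ by identifying $i(0)$ with $j(0)$.
These are finite $\T$-CW complexes \cite{Ill}.
Collapsing the neck of $S_\#$ and stretching radially gives an equivariant map $S_\#\to S_\vee$.
This map and the quotient map $S\to S_\vee$ induce
\[
  M^{S_\#}\xleftarrow{\ \comp\ }M^{S_\vee}\xrightarrow{\ \incl\ }M^S .
\]

Put $F=S^\T\setminus\{i(0),j(0)\}$. Theorem \ref{thm:localization} gives identifications
\begin{equation}
  \label{eq:identifications}
  \begin{aligned}
    \Hloc^*(M^{S_\#})&=H^*(M^F)\upm,\\
    \Hloc^*(M^{S_\vee})&=H^*(M^F\times M)\upm,\\
    \Hloc^*(M^{S})&=H^*(M^F\times M\times M)\upm.
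  \end{aligned}
\end{equation}
By naturality, $\comp^*(z)=z\times1$ and $\incl^*(z\times b\times c)=z\times bc$.

We begin with the product, which needs no localization.
Evaluation at $i(0)$ and $j(0)$ is a fibration $e\colon(M^S)_{h\T}\to M\times M$,
and $(M^{S_\vee})_{h\T}$ is the preimage of the diagonal.
The shriek map of the diagonal therefore lifts, as in \cite{FT}, to
\[
  \incl_!\colon H^*_\T(M^{S_\vee})\to H_\T^{*+m}(M^S).
\]
We fix signs so that $\incl_!(\incl^*w\cdot w')=w\cdot\incl_!(w')$ and $\incl_!(1)=e^*U$.
The dual of the equivariant brane product is the $\Q[u]$-linear map
\[
  \mu^\vee=\incl_!\circ\comp^*\colon H^*_\T(M^{S_\#})\to H^{*+m}_\T(M^S).
\]
Lifted shriek maps are natural for maps of fibrations over $M\times M$.
So the restriction from equivariant to ordinary cohomology
carries $\mu^\vee$ to the dual of the ordinary brane product.

For the coproduct, put $\widehat A(X)=\APL(X_{h\T})[u^{-1}]$.
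The next statement takes the place of \cite[Corollary 3.2]{W1}.

\begin{proposition}
  \label{prop:ext}
  There is an isomorphism
  \[
    \ext^*_{\widehat A(S^{k-1}M)}(\widehat A(M),\widehat A(S^{k-1}M))\cong\Hom(H,\Q)\upm .
  \]
  This is a free $H\upm$-module of rank one, generated by $c_!=\int$.
\end{proposition}
\begin{proof}
  The action on $S^{k-1}$ is free.
  By Theorem \ref{thm:localization}, $\Q\upm\to\widehat A(S^{k-1}M)$ is a quasi-isomorphism.
  So we may compute $\ext$ over the graded field $\Q\upm$,
  where it is the module of homomorphisms between the cohomologies.
  The last assertion is Poincar\'e duality.
\end{proof}

The space $M^{S_\vee}$ is the pullback along $c$ of the restriction to the neck, $M^{S_\#}\to S^{k-1}M$.
The localized Eilenberg--Moore map of this square is
\[
  \Hloc^*(M^{S_\#})\otimes H\to\Hloc^*(M^{S_\vee}),\qquad z\otimes b\mapsto z\times b,
\]
and it is an isomorphism by \eqref{eq:identifications}.
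Following \cite{FT,W1}, we lift $c_!$ through this isomorphism.
That is, we put $\comp_!(z\times b)=(\int b)\,z$.
The dual of the localized brane coproduct is
\[
  \delta^\vee=\comp_!\circ\incl^*\colon\Hloc^*(M^S)\to\Hloc^{*-m}(M^{S_\#}).
\]

\begin{proposition}
  \label{prop:formulas}
  Under \eqref{eq:identifications} we have
  \[
    \mu^\vee(z)=z\times U,\qquad\textstyle\delta^\vee(z\times b\times c)=(\int bc)\,z .
  \]
  Consequently $\delta^\vee\circ\mu^\vee=\chi(M)\cdot\id$.
\end{proposition}
\begin{proof}
  Since $\comp^*z=\incl^*(z\times1\times1)$, we get
  $\mu^\vee(z)=(z\times1\times1)\cdot e^*U=z\times U$.
  The second formula is the definition, and the last one follows from \eqref{eq:diagonal}.
\end{proof}

\section{Proof of Theorem \ref{thm:Frobenius}}
\label{sec:Frobenius}

Take $S=S^k\amalg S^k$, with $i$ centered at the south pole of the first sphere
and $j$ at the north pole of the second.
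Then $S_\#=S^k$.
On each sphere we list the north pole first.
So $\Hloc^*(S^kM)=(H\otimes H)\upm$, and Proposition \ref{prop:formulas} reads
\begin{equation}
  \label{eq:sphereFormulas}
  \begin{aligned}
    \mu^\vee(a\times b)&=(-1)^{m|b|}\,a\times U\times b,\\
    \delta^\vee(a\times b\times c\times d)&=(-1)^{m|d|}\textstyle(\int bc)\;a\times d .
  \end{aligned}
\end{equation}

Let $E$ be the space $\End(H)$ with the opposite product
$f\bullet g=(-1)^{|f||g|}g\circ f$, where $|f|$ is the cohomological degree.
Transposition identifies $E$ with $\End(H_*(M))$.
We identify $E\otimes E$ with $\End(H\otimes H)$ by the Koszul rule,
and let $\sigma\in E\otimes E$ be the graded interchange of the two factors of $H\otimes H$.

For $f,g\in E$ define functionals on $H^{\otimes2}$ and $H^{\otimes4}$ by
\[
  \textstyle\varphi_f(a\times b)=\int f(a)\,b,\qquad
  \varphi_{f\otimes g}=(-1)^{m|f|}\varphi_f\otimes\varphi_g .
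\]
The tensor product of functionals follows the Koszul rule,
and the extra sign is the usual one caused by the shift by $m$.
By Poincar\'e duality, $f\mapsto\varphi_f$ identifies $E\upm$ with $\HHloc_*(S^kM)$.
The shifted operations $\mu$ and $\delta$ are defined by
\[
  \varphi_{\mu(f\otimes g)}=\varphi_{f\otimes g}\circ\mu^\vee,\qquad
  \varphi_{\delta(f)}=\varphi_f\circ\delta^\vee .
\]

\begin{lemma}
  \label{lem:matrix}
  We have $\mu(f\otimes g)=f\bullet g$ and
  $\delta(f)=(f\otimes1)\bullet\sigma=\sigma\bullet(1\otimes f)$.
\end{lemma}
\begin{proof}
  Write $U=\sum e_i\times e_i'$.
  Comparing the components in $H^m\otimes H$ of the first equation in \eqref{eq:diagonal} gives
  $\sum(\int ae_i)\,e_i'=(-1)^{m|a|}a$.
  Hence
  \[
    \textstyle\varphi_{f\otimes g}(\mu^\vee(a\times b))=(-1)^\varepsilon\int g(f(a))\,b,
  \]
  where
  \[
    \varepsilon=m|f|+(|f|+m)(|g|+m)+m|b|+m(|a|+|f|).
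  \]
  The integral vanishes unless $|a|+|b|+|f|+|g|=m$,
  and then $\varepsilon\equiv|f||g|$ modulo $2$.
  This proves the first formula.

  For any $P\in E\otimes E$ we have
  \begin{equation}
    \label{eq:tensorPairing}
    \varphi_P(a\times b\times c\times d)=(-1)^{m+|b||c|}\textstyle\iint P(a\times c)\cdot(b\times d),
  \end{equation}
  where $\iint x\times y=(\int x)(\int y)$.
  Indeed, for $P=f\otimes g$ both sides equal
  $(-1)^{|f||g|+m|g|+m}(\int f(a)b)(\int g(c)d)$.
  Now take $P=\sigma\circ(f\otimes1)$.
  Then $P(a\times c)=(-1)^{|f(a)||c|}c\times f(a)$,
  and the right side of \eqref{eq:tensorPairing} is
  \[
    \textstyle(-1)^{m+m|f(a)|}(\int bc)(\int f(a)d)=(-1)^{m|d|}(\int bc)(\int f(a)d).
  \]
  This is $\varphi_f(\delta^\vee(a\times b\times c\times d))$.
  So $\delta(f)=\sigma\circ(f\otimes1)=(1\otimes f)\circ\sigma$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Frobenius}]
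  By Lemma \ref{lem:matrix}, $\HHloc_*(S^kM)=E\upm$ as an algebra,
  and $\delta$ is the bimodule map with $\delta(1)=\sigma$.
  Both partial supertraces of $\sigma$ are the identity of $H$.
  So $\sigma$ is the copairing for the form $(f,g)\mapsto\operatorname{str}(f\bullet g)$,
  and $\delta$ is the coproduct of the Frobenius algebra $(E,\operatorname{str})$.
  The formula for $\mu\circ\delta$ is dual to the last formula of Proposition \ref{prop:formulas}.
\end{proof}

\section{Construction of an equivariant model}
\label{sec:model}

Let $A=(\wedge V,d)$ be the minimal model of $M$, so that $V=V^{>k}$.
Let $K$ be the kernel of the multiplication $A\otimes A\to A$,
and put $K^n=A\otimes A$ for $n\leq0$.
Define
\[
  J^n=\operatorname{Im}\bigl(H(K^n)\to H\otimes H\bigr).
\]
These are ideals of $H\otimes H$, stable under $\sigma$, and $J^nJ^{n'}\subset J^{n+n'}$.
The ideal $J^1$ is the kernel of the cup product,
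and $J^n=0$ for large $n$ for degree reasons.

Let $\cR$ be the subalgebra of $(A\otimes A)\upm$ generated by $u$ and the elements
\[
  v\otimes1,\qquad \tilde v=u^{-l}(1\otimes v-v\otimes1)\qquad(v\in V).
\]
It is the free algebra $\Q[u]\otimes\wedge(V\oplus\tilde V)$, and $|\tilde v|=|v|-k>0$.
The differences $1\otimes v-v\otimes1$ generate $K$, so
\begin{equation}
  \label{eq:Rees}
  \cR=\bigoplus_{j\in\Z}u^{-j}K^{\lceil j/l\rceil}.
\end{equation}
In particular $\cR$ is a sub dga, and \eqref{eq:Rees} is a direct sum of complexes.

The quotient $\cR/u\cR=\wedge(V\oplus\tilde V)$ has the differential $d\tilde v=\theta(dv)$,
where $\theta$ is the derivation $v\mapsto\tilde v$.
This is the standard model of $S^kM$.
More precisely, write $H^*(S^k)=\Q[s]/(s^2)$.
By \cite{Hae,BS,BM}, there is a quasi-isomorphism $\wedge(V\oplus\tilde V)\to\APL(S^kM)$
under which the evaluation $S^kM\times S^k\to M$ is represented by $v\mapsto v+s\tilde v$.
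We use this in the following form.
For a commutative dga $C$, morphisms $A\to C\otimes H^*(S^k)$ correspond naturally
to morphisms $\wedge(V\oplus\tilde V)\to C$, and the correspondence preserves homotopies.
Hence, if $C$ is a model of $S^kM$,
\textit{every} representative $A\to C\otimes H^*(S^k)$ of the evaluation corresponds to a quasi-isomorphism.

\begin{proposition}
  \label{prop:Rees}
  The $\Q[u]$-algebra $\cR$ is a model of $(S^kM)_{h\T}\to B\T$,
  and the inclusion $A\otimes A\to\cR$ represents $\ev$.
\end{proposition}
\begin{proof}
  Put $Y=(S^kM)_{h\T}$.
  Choose a relative Sullivan model $C=\Q[u]\otimes\wedge W$ of $Y\to B\T$.
  Then $C/uC$ is a model of the fiber $S^kM$.

  We have $H^*_\T(S^k)=\Q[u,s]/(s^2-u^ls)$,
  where $s$ restricts to $0$ at the north pole and to $u^l$ at the south pole.
  So $(S^k)_{h\T}\to B\T$ has the relative Sullivan model
  \[
    \Sigma=\Q[u]\otimes\wedge(s,s'),\qquad ds'=s^2-u^ls .
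  \]
  The two sections given by the poles are represented, up to homotopy under $\Q[u]$,
  by the maps $\Sigma\to\Q[u]$ which send $s'$ to $0$, and $s$ to $0$ and $u^l$ respectively.

  The space $(S^kM\times S^k)_{h\T}=Y\times_{B\T}(S^k)_{h\T}$ has the model $C\otimes_{\Q[u]}\Sigma$.
  Evaluation is $\T$-invariant, so it defines a map from this space to $M$.
  Choose a Sullivan representative of it, and divide the target by the ideal $(s',ds')$.
  We obtain a dga morphism
  \[
    A\to C[s]/(s^2-u^ls),\qquad a\mapsto f(a)+s\,g(a).
  \]
  The evaluations at the two poles are then represented by
  the dga morphisms $f$ and $f+u^lg$ from $A$ to $C$.

  Their product extends to a dga morphism $(A\otimes A)\upm\to C[u^{-1}]$.
  It sends $v\otimes1$ to $f(v)$ and $\tilde v$ to $g(v)$.
  So it restricts to a morphism $\Phi\colon\cR\to C$,
  whose restriction to $A\otimes A$ represents $\ev$.

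  Modulo $u$, the morphism $a\mapsto f(a)+s\,g(a)$ represents the ordinary evaluation,
  and it corresponds to the reduction of $\Phi$.
  This reduction is therefore a quasi-isomorphism.
  Since $\cR$ and $C$ are free over $\Q[u]$,
  multiplication by $u$ is bijective on the cohomology of the cone of $\Phi$.
  That cohomology is bounded below, so it is zero.
\end{proof}

Taking cohomology in \eqref{eq:Rees}, we obtain the lattices.

\begin{corollary}
  \label{cor:lattice}
  We have
  \[
    H^*_\T(S^kM)\cong\bigoplus_{j\in\Z}u^{-j}H(K^{\lceil j/l\rceil}),\qquad
    \cL=\sum_{n\geq0}u^{-ln}J^n[u].
  \]
  Put $E_n=\{f\in E\mid\varphi_f(J^{n+1})=0\}$.
  Then $\cD=\sum_{n\geq0}u^{ln}E_n[u]$.
  The $\Q[u]$-modules $\cL$ and $\cD$ are free of rank $(\dim H)^2$ and dual to each other.
\end{corollary}

The filtration $E_n$ has a concrete meaning.
A linear map $D\colon A\to A$ is a \textit{differential operator of order at most $n$}
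if $a\otimes b\mapsto D(a)b$ vanishes on $K^{n+1}$.

\begin{proposition}
  \label{prop:diffop}
  An endomorphism of $H$ lies in $E_n$ if and only if
  it is induced by a differential operator of order at most $n$ on $A$
  which commutes with $d$ in the graded sense.
  Hence $\cD$ is a unital subalgebra of $E\upm$, and $\cD/u\cD$ is graded commutative.
\end{proposition}
\begin{proof}
  Put $Q=(A\otimes A)/K^{n+1}$, an $A$-module through the second factor.
  It is free as a graded module, with generators in non-negative degrees.
  Since $A^0=\Q$ and $A^1=0$, filtering by the degree of the generators shows that $Q$ is semifree.
  Represent $\int$ by a chain map $A\to\Q$.
  By Poincar\'e duality, the resulting module map $A\to\Hom(A,\Q)$ is a quasi-isomorphism.
  So composition with $\int$ is a quasi-isomorphism
  \[
    \Hom_A(Q,A)\to\Hom(Q,\Q).
  \]
  The cocycles on the left are the operators in the statement.
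  On the other hand, $\varphi_f$ kills $J^{n+1}$
  exactly when it factors through $H\otimes H\to H(Q)$.
  This proves the first assertion.

  The identity has order $0$.
  Operators of orders at most $n$ and $n'$ have a composite of order at most $n+n'$,
  and a graded commutator of order at most $n+n'-1$.
  The second assertion now follows from Corollary \ref{cor:lattice}.
\end{proof}

\section{Proof of Theorems \ref{thm:pole} and \ref{thm:leading}}
\label{sec:pole}

We need the following description of module topological complexity.
Its two ingredients concern the homological version of sectional category.
By \cite{CKV}, this version agrees with the module version when the base satisfies Poincar\'e duality.
By \cite{Car}, for the diagonal map it is computed by the powers of $K$.

\begin{theorem}[{\cite{Car,CKV}}]
  \label{thm:MTC}
  For a simply connected closed manifold $M$,
  the number $\MTC(M)$ is the least $n$ such that
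  $H(A\otimes A)\to H((A\otimes A)/K^{n+1})$ is injective.
\end{theorem}

Put $t=\MTC(M)$. Then $J^t\neq0$ and $J^{t+1}=0$.
Every non-zero ideal of the Poincar\'e duality algebra $H\otimes H$ contains the top class, so
\begin{equation}
  \label{eq:top}
  \omega\times\omega\in J^t .
\end{equation}
Tensor products of lattices are taken over $\Q[u]$.

\begin{proof}[Proof of Theorem \ref{thm:pole}]
  By Corollary \ref{cor:lattice}, $u^j$ divides $\ev^*(\omega\times\omega)$
  if and only if $\omega\times\omega\in J^{\lceil j/l\rceil}$.
  By \eqref{eq:top}, this holds if and only if $j\leq lt$.
  This proves the second assertion.

  Next we show that the order of the pole is at most $lt$.
  From \eqref{eq:sphereFormulas} we get
  \[
    \textstyle\varphi_{\delta(1)}(a\times b\times c\times d)=(-1)^{m|d|}(\int ad)(\int bc)
    =\iint(a\times b)\cdot\sigma(c\times d).
  \]
  Let $x\in J^n$ and $y\in J^{n'}$.
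  The value of $u^{lt}\delta(1)$ on $u^{-ln}x\times u^{-ln'}y$ is
  \[
    u^{l(t-n-n')}\textstyle\iint x\cdot\sigma(y).
  \]
  This lies in $\Q[u]$ if $n+n'\leq t$.
  Otherwise it is zero, because $x\cdot\sigma(y)\in J^{n+n'}=0$.
  So $u^{lt}\delta(1)\in\cD\otimes\cD$.
  Since $\delta(f)=(f\otimes1)\bullet\delta(1)$ and $\cD$ is a unital subalgebra,
  we conclude that $u^{lt}\delta(\cD)\subset\cD\otimes\cD$.

  Conversely, suppose that $u^N\delta(\cD)\subset\cD\otimes\cD$.
  By duality, $u^N\delta^\vee(\cL\otimes\cL)\subset\cL$.
  Both $u^{-lt}\omega\times\omega$ and $1\times1$ lie in $\cL$, and
  \[
    \delta^\vee(u^{-lt}\,\omega\times\omega\times1\times1)=u^{-lt}\,\omega\times1 .
  \]
  Hence $u^{N-lt}\omega\times1\in\cL$.
  But $\omega\times1\notin J^1$, since its image under the cup product is $\omega$.
  Corollary \ref{cor:lattice} gives $N\geq lt$.
\end{proof}

To compare $\cP(M)$ with ordinary homology, put $X=S^kM$.
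Let $r$ denote the restriction from equivariant to ordinary cohomology.
Define subspaces $B\subset Z\subset H^*(X)$ by
\[
  Z=r(H^*_\T(X)),\qquad B=r(\text{the $u$-torsion of }H^*_\T(X)).
\]
The kernel of $r$ is $uH^*_\T(X)$, so $Z/B=\cL/u\cL$.
Taking annihilators in $H_*(X)$, we obtain a canonical identification
\begin{equation}
  \label{eq:subquotient}
  \cP(M)=\Hom(\cL/u\cL,\Q)=B^\perp/Z^\perp .
\end{equation}

\begin{lemma}
  \label{lem:Kunneth}
  The quotient of $H^*_\T(X\times X)$ by its torsion is $\cL\otimes\cL$.
  For $w\in H^*_\T(X\times X)$, let $\bar w$ be its image in $(\cL/u\cL)^{\otimes2}$.
  If $\alpha,\beta\in B^\perp$ have classes $\bar\alpha,\bar\beta\in\cP(M)$, then
  \[
    \langle\alpha\otimes\beta,r(w)\rangle=\langle\bar\alpha\otimes\bar\beta,\bar w\rangle .
  \]
\end{lemma}
\begin{proof}
  Since $\cL$ is free, $H^*_\T(X)$ is the direct sum of $\cL$ and its torsion submodule.
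  Let $0\to G_1\to G_0$ be a minimal graded free resolution of the latter.
  Regard $G=\cL\oplus G_0\oplus G_1$, with $G_1$ shifted by one, as a dg $\Q[u]$-module
  whose only non-zero differential is the injection $G_1\to G_0$.
  Choosing representatives for the generators gives a quasi-isomorphism $G\to\cR$ of semifree modules.
  By minimality,
  \[
    H^*(X)=G/uG,\qquad B=G_0/uG_0 .
  \]

  The complex $G\otimes G$ computes $H^*_\T(X\times X)$, and $r$ is reduction modulo $u$.
  It is the direct sum of $\cL\otimes\cL$ and a complex which is acyclic after inverting $u$.
  This proves the first assertion.
  Since $G_1\to G_0$ is injective,
  a cocycle of $G\otimes G$ has no components in $G_1\otimes G_1$, $G_1\otimes\cL$ or $\cL\otimes G_1$.
  So $r(w)$ is the sum of $\bar w$ and an element of $B\otimes H^*(X)+H^*(X)\otimes B$.
  The latter is killed by $\alpha\otimes\beta$.
\end{proof}

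\begin{proof}[Proof of Theorem \ref{thm:leading} (1) and (2)]
  (1) The dimension and the commutativity were established in
  Corollary \ref{cor:lattice} and Proposition \ref{prop:diffop}.
  Let $\alpha,\beta\in B^\perp$ and $z\in H^*_\T(X)$.
  Up to the sign of the shift, the brane product of $\alpha$ and $\beta$ takes on $r(z)$ the value
  \[
    \langle\alpha\otimes\beta,r(\mu^\vee z)\rangle
    =\langle\bar\alpha\otimes\bar\beta,\overline{\mu^\vee z}\rangle .
  \]
  If $z$ is a torsion class, then so is $\mu^\vee z$, and this value is zero.
  Thus $B^\perp$ is closed under the brane product.
  The same formula shows that the surjection $B^\perp\to\cP(M)$ of \eqref{eq:subquotient} is multiplicative.

  (2) By Theorem \ref{thm:pole}, $u^{lt}\delta$ maps $\cD$ to $\cD\otimes\cD$ but $u^{lt-1}\delta$ does not.
  So $\bar\delta$ is defined and non-zero.
  Its homological degree is that of $u^{lt}$, namely $-kt$.
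  Associativity and the Frobenius compatibility are homogeneous in the coproduct,
  so they pass from $\delta$ to $u^{lt}\delta$ and to $\bar\delta$.

  Let $\tau$ interchange the factors of $E\otimes E$.
  It is conjugation by $\sigma$, so it fixes $\sigma$.
  Hence $\tau\bar\delta(1)=\bar\delta(1)$.
  For $f\in\cP(M)$, the commutativity of $\cP(M)\otimes\cP(M)$ and Lemma \ref{lem:matrix} give
  \[
    \tau\bar\delta(f)=(1\otimes f)\bullet\bar\delta(1)=\bar\delta(1)\bullet(1\otimes f)=\bar\delta(f).\qedhere
  \]
\end{proof}

\section{Computation of examples}
\label{sec:examples}

We first prove Theorem \ref{thm:leading} (3), in the following precise form.

\begin{proposition}
  \label{prop:odd}
  Suppose that $V$ has a finite basis $v_1,\dots,v_p$ of elements of odd degree.
  Then $t=p$.
  The dual of Wakatsuki's brane coproduct maps $Z\otimes Z$ into $Z$.
  It induces on $Z/B$ the reduction of $u^{lp}\delta^\vee$ modulo $u$,
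  up to a non-zero scalar and signs depending only on degrees.
\end{proposition}
\begin{proof}
  We may assume that $v_1\cdots v_p$ represents $\omega$.
  The ideal $K$ is generated by the $p$ odd elements $1\otimes v_i-v_i\otimes1$, so $K^{p+1}=0$.
  Their product, multiplied by $v_1\cdots v_p\otimes1$, represents $\pm\omega\times\omega$.
  Hence $t=p$, as is known from \cite{JMP}.

  Replace $c$ by the restriction fibration $M^{D^k}\to S^{k-1}M$.
  Its base is simply connected.
  Its fiber $\Omega^kM$ has cohomology $\wedge\tilde V$, with top degree $m-kp$.
  In the relative Sullivan model of \cite[Section 5]{W1},
  integration along the fiber is the module map
  which extracts the coefficient of the top monomial in the fiber generators.
  It is non-zero in $\ext$, because it remains non-zero on the fiber.
  Its degree $kp-m$ is the Gorenstein dimension of $\Omega^{k-1}M$.
  By \cite[Corollary 3.2]{W1}, it is Wakatsuki's shriek map up to a non-zero scalar.

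  Integration along the fiber is also defined for the Borel constructions:
  \[
    I\colon H^*_\T(M)\to H^{*-m+kp}_\T(S^{k-1}M).
  \]
  It is natural under pullback and linear over the cohomology of the base.
  Using it in \eqref{eq:cop}, we obtain a map $H^*_\T(X\times X)\to H^*_\T(X)$
  which lifts the dual of Wakatsuki's coproduct.
  It remains to show that this map localizes to $u^{lp}\delta^\vee$,
  that is, that $I$ localizes to $u^{lp}\int$.

  The isomorphism $\Hloc^*(S^{k-1}M)\cong\Q\upm$ is the restriction to a constant map.
  So we must integrate along the fiber of $(\Omega^kM)_{h\T}\to B\T$
  the classes pulled back from $M$ by evaluation at the center of the disk.
  By Proposition \ref{prop:Rees} and the Eilenberg--Moore theorem,
  this space has the model $\cR/(V\otimes1)=\Q[u]\otimes\wedge\tilde V$,
  and the evaluation is represented by $v\mapsto u^l\tilde v$.
  The cocycle $v_1\cdots v_p$ goes to $u^{lp}\tilde v_1\cdots\tilde v_p$,
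  and no other monomial contributes to the top coefficient.
  Thus $I$ localizes to $u^{lp}\int$.
\end{proof}

\begin{example}
  Let $k=2$ and $M=S^{2n+1}$, $n\geq1$.
  The model $\cR$ has zero differential, so $\cP(M)$ is all of $\HH_*(S^2M)$.
  Let $y\in E_0$ be multiplication by $\omega$,
  and $\partial\in E_1$ the derivation with $\partial\omega=1$.
  Then $\cP(M)=\wedge(y,z)$ with $z=u\partial$,
  and the homological degrees of $y$ and $z$ are $-2n-1$ and $2n-1$.
  On $H\otimes H$ we have
  \[
    \sigma=1-(y\otimes1-1\otimes y)\circ(\partial\otimes1-1\otimes\partial).
  \]
  Multiplying by $u$ and reducing modulo $u$ gives
  \[
    -\bar\delta(1)=1\otimes yz-y\otimes z+z\otimes y+yz\otimes1 ,
  \]
  which is the value of the brane coproduct on $1$ found in \cite[Theorem 1.6]{W1}.
\end{example}

Now suppose that $M$ is formal.
A quasi-isomorphism $A\to H$ inducing the identity in cohomology carries $K^n$ into $(J^1)^n$.
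So $J^n=(J^1)^n$, and $t$ is the zero-divisor cup length.
For $a\in H$ write $\hat a=a\times1-1\times a$.

\begin{example}
  Let $k=2$ and $M=\HH P^n$, so that $H=\Q[x]/(x^{n+1})$.
  The ideal $J^1$ is generated by $\hat x$, and
  $\hat x^{2n}=(-1)^n\binom{2n}{n}x^n\times x^n$.
  So $t=2n$.
  The localized coproduct has a pole of order $2n$, and $\mu\circ\delta=(n+1)\cdot\id$.
  The algebra $\cP(M)$ has dimension $(n+1)^2$,
  and $\bar\delta$ is a non-zero coproduct of degree $-4n$.
  The coproduct of \cite{W1} is zero in this case.
\end{example}

\begin{example}
  \label{ex:hyperbolic}
  Let $M=\#_g(S^n\times S^n)$ with $g\geq2$ and $n>k$.
  It is well known that $\pi_*(M)\otimes\Q$ is infinite dimensional.
  Let $a_i,b_i$ be the standard basis of $H^n$.
  Then $\hat a_1\hat b_1\hat a_2\hat b_2=2\,\omega\times\omega$,
  while $J^5=0$ for degree reasons.
  So $t=4$.
  The localized coproduct has a pole of order $2k$, and
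  \[
    \mu\circ\delta=(2+(-1)^n2g)\cdot\id\neq0 .
  \]
\end{example}

\section{Proof of Proposition \ref{prop:noShriek}}
\label{sec:noShriek}

In this section $k\geq2$ may have either parity.

\begin{lemma}
  \label{lem:infinite}
  Let $W$ be an infinite dimensional graded vector space of finite type in positive degrees,
  and give $C=\wedge W$ the zero differential.
  Then $\ext_C(\Q,C)=0$.
\end{lemma}
\begin{proof}
  Write $C=C'\otimes C''$,
  where $C'$ is free on infinitely many generators $w_1,w_2,\dots$ of the same parity.
  Let $P'$ and $P''$ be the Koszul resolutions of $\Q$ over $C'$ and $C''$.
  Then
  \[
    \Hom_C(P'\otimes P'',C)=\Hom_{C''}(P'',\Hom_{C'}(P',C)).
  \]
  Since $P''$ is semifree, it suffices to show that $\Hom_{C'}(P',C)$ is acyclic.

  Suppose that the $w_i$ are even.
  The cohomology of this complex is the product over $q$
  of the classical graded groups $\ext^q_{C'}(\Q,C)$.
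  Each of them vanishes, because $w_1,\dots,w_{q+1}$ is a $C$-regular sequence which annihilates $\Q$.

  Suppose that the $w_i$ are odd.
  Let $P'_n$ be the Koszul resolution over $C'_n=\wedge(w_1,\dots,w_n)$.
  Our complex is the inverse limit of the tower of surjections formed by the complexes $\Hom_{C'_n}(P'_n,C)$.
  The module $C$ is free, hence injective, over $C'_n$.
  So the cohomology of the $n$-th complex is $w_1\cdots w_nC$, which is zero in degrees less than $n$.
  The Milnor exact sequence shows that the limit is acyclic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noShriek}]
  We use the filtration from the proof of \cite[Theorem 3.1]{W1}.
  Let $A=\wedge V$ be the minimal model of $M$, and put $C=\wedge s^{k-1}V$.
  By \cite[Section 5]{W1}, the map $c$ is represented by the projection $(A\otimes C,d)\to A$.
  By minimality, $d(s^{k-1}V)\subset A^+\otimes C$.
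  Let $P$ be a semifree resolution of $A$ over $A\otimes C$.
  Then $C\otimes_{A\otimes C}P=\Q\otimes_AP$ is a semifree resolution of $\Q$ over $C$.
  By Lemma \ref{lem:infinite}, $\Hom_{A\otimes C}(P,C)$ is acyclic.

  The dg ideals $A^{\geq n}\otimes C$ have successive quotients which are finite sums of shifts of $C$.
  By induction, $\Hom_{A\otimes C}(P,(A/A^{\geq n})\otimes C)$ is acyclic for every $n$.
  These complexes form a tower of surjections with limit $\Hom_{A\otimes C}(P,A\otimes C)$.
  The limit is therefore acyclic.
\end{proof}

\begin{remark}
  In the introduction of \cite{W3} it is conjectured that,
  for a $k$-connected Poincar\'e duality space $M$,
  the group in Proposition \ref{prop:noShriek} contains an element $\gamma$
  with $c^*\gamma(1)=\chi(M)\omega$.
  The manifolds of Example \ref{ex:hyperbolic}, which make sense for any $k$,
  show that this fails for every $k\geq2$.
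\end{remark}

\begin{thebibliography}{99}

\bibitem{BBBDN}
C.~Beem, D.~Ben-Zvi, M.~Bullimore, T.~Dimofte and A.~Neitzke,
Secondary products in supersymmetric field theory,
\textit{Ann. Henri Poincar\'e} 21 (2020).

\bibitem{BF}
R.~Bezrukavnikov and M.~Finkelberg,
Equivariant Satake category and Kostant--Whittaker reduction,
\textit{Mosc. Math. J.} 8 (2008).

\bibitem{BS}
E.~H. Brown and R.~H. Szczarba,
On the rational homotopy type of function spaces,
\textit{Trans. Amer. Math. Soc.} 349 (1997).

\bibitem{BM}
U.~Buijs and A.~Murillo,
Basic constructions in rational homotopy theory of function spaces,
\textit{Ann. Inst. Fourier} 56 (2006).

\bibitem{But}
D.~Butson,
Equivariant localization in factorization homology and applications in mathematical physics I: Foundations,
preprint (2020).

\bibitem{Car}
J.~G. Carrasquel-Vera,
The rational sectional category of certain maps,
\textit{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 17 (2017).

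\bibitem{CKV}
J.~G. Carrasquel-Vera, T.~Kahl and L.~Vandembroucq,
Rational approximations of sectional category and Poincar\'e duality,
\textit{Proc. Amer. Math. Soc.} 144 (2016).

\bibitem{CS}
M.~Chas and D.~Sullivan,
String topology, arXiv:math/9911159.

\bibitem{CG}
R.~L. Cohen and V.~Godin,
A polarized view of string topology,
in \textit{Topology, geometry and quantum field theory},
London Math. Soc. Lecture Note Ser. 308, 2004.

\bibitem{CHV}
R.~L. Cohen, K.~Hess and A.~A. Voronov,
\textit{String topology and cyclic homology},
Birkh\"auser, 2006.

\bibitem{Far}
M.~Farber,
Topological complexity of motion planning,
\textit{Discrete Comput. Geom.} 29 (2003).

\bibitem{FHT}
Y.~F\'elix, S.~Halperin and J.-C. Thomas,
\textit{Rational homotopy theory},
Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem{FT}
Y.~F\'elix and J.-C. Thomas,
String topology on Gorenstein spaces,
\textit{Math. Ann.} 345 (2009).

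\bibitem{FGKV}
L.~Fern\'andez Su\'arez, P.~Ghienne, T.~Kahl and L.~Vandembroucq,
Joins of DGA modules and sectional category,
\textit{Algebr. Geom. Topol.} 6 (2006).

\bibitem{Goo}
T.~G. Goodwillie,
Cyclic homology, derivations, and the free loopspace,
\textit{Topology} 24 (1985).

\bibitem{Hae}
A.~Haefliger,
Rational homotopy of the space of sections of a nilpotent bundle,
\textit{Trans. Amer. Math. Soc.} 273 (1982).

\bibitem{HW}
N.~Hingston and N.~Wahl,
On the invariance of the string topology coproduct, arXiv:1908.03857.

\bibitem{Ill}
S.~Illman,
The equivariant triangulation theorem for actions of compact Lie groups,
\textit{Math. Ann.} 262 (1983).

\bibitem{JMP}
B.~Jessup, A.~Murillo and P.-E. Parent,
Rational topological complexity,
\textit{Algebr. Geom. Topol.} 12 (2012).

\bibitem{Smi}
L.~Smith,
Homological algebra and the Eilenberg--Moore spectral sequence,
\textit{Trans. Amer. Math. Soc.} 129 (1967).

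\bibitem{Tam}
H.~Tamanoi,
Loop coproducts in string topology and triviality of higher genus TQFT operations,
\textit{J. Pure Appl. Algebra} 214 (2010).

\bibitem{VB}
M.~Vigu\'e-Poirrier and D.~Burghelea,
A model for cyclic homology and algebraic $K$-theory of $1$-connected topological spaces,
\textit{J. Differential Geom.} 22 (1985).

\bibitem{W1}
S.~Wakatsuki,
Coproducts in brane topology, arXiv:1802.04973.

\bibitem{W2}
S.~Wakatsuki,
Nontrivial example of the composition of the brane product and coproduct on Gorenstein spaces,
arXiv:1902.10936.

\bibitem{W3}
S.~Wakatsuki,
New construction of the brane coproduct and vanishing of cup products on sphere spaces,
arXiv:1905.00644.

\end{thebibliography}

\end{document}
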